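\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\xra}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Cyclic modules and bivariant cyclic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Products in cyclic and Hopf-cyclic cohomology are compositions in a
bivariant theory, and there are two such theories. Connes
\cite{Connes} uses the groups $\Ext^*_\Lambda(X,Y)$ in the abelian
category of cyclic modules. Jones and Kassel \cite{JK} use the groups
$HC^*(X,Y)$ of morphisms in the derived category of mixed complexes.
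There is a multiplicative comparison map \cite{Nistor,KK}
\[ c\colon \Ext^*_\Lambda(X,Y)\to HC^*(X,Y). \]
Kaygun \cite{Kaygun} constructed the Hopf-cyclic pairings as Yoneda
products and showed that $c$ does not change them. He also stressed
that the two frameworks differ: when $X$ is the ground field, the
first gives the dual cyclic theory of $Y$ and the second its negative
cyclic homology. To our knowledge, the kernel and cokernel of $c$ have
not been determined, even when $X$ and $Y$ come from algebras.

We determine them for all cyclic modules over a field of
characteristic zero. A cyclic module $X$ has two mixed complexes, its
own and that of its cyclic dual $X^\vee$. We construct a natural map
\[ \gamma_X\colon HP^*(X^\vee)\to HP_*(X) \]
between their periodic theories, and show that Connes' theory is glued
from two Jones--Kassel theories along this map. Precisely,
Theorem~\ref{Gluing} gives a long exact sequence
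\begin{multline*}
 \cdots\to\Ext^n_\Lambda(X,Y)\to HC^n(X,Y)\oplus HC^n(X^\vee,Y^\vee)\\
 \to\Hom^n\big(HP^*(X^\vee),HP_*(Y)\big)\to\Ext^{n+1}_\Lambda(X,Y)\to\cdots
\end{multline*}
for $n\geq0$. The objects themselves are classified in the same terms.
By Theorem~\ref{Classification}, the two mixed complexes and
$\gamma_X$ can be prescribed independently, and they determine $X$ up
to summands which are both projective and injective.

In the last section we turn to algebras and to Hopf module algebras.
For nonzero unital algebras the sequence becomes
\[
 \cdots\to\Ext^n_\Lambda(A^\natural,A'^\natural)\to HC^n(A,A')\oplus HC^n(k)
 \to HP_n(A')\to\cdots,
\]
where $A^\natural$ is the cyclic module of $A$. Thus a Jones--Kassel
class comes from Connes' theory exactly when it sends the Chern
character of $1$ to a multiple of the Chern character of $1$. For the
reduced theory, which is defined for algebras with or without unit,
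this obstruction disappears, and \emph{the two bivariant theories
coincide in all positive degrees} (Theorem~\ref{Comparison}). Derived
Morita invariance and excision for the reduced form of Connes' theory
follow. We also decide when two finite dimensional algebras have
isomorphic cyclic modules (Corollary~\ref{Finite}), and show that the
comparison theorem fails in every positive characteristic
(Proposition~\ref{CharP}).

The results cover bivariant Hopf-cyclic cohomology, which is an
$\Ext_\Lambda$-group. We do not treat the equivariant groups
$\Ext_{H[\Lambda]}$ of \cite{KK}, and we prove nothing about the
injectivity of the Connes--Moscovici characteristic map.

Except in Proposition~\ref{CharP}, $k$ is a field of characteristic
zero. Unadorned $\otimes$ and $\Hom$ are over $k$. All cyclic modules
and mixed complexes live in degrees $\geq0$. Periodic theories are
$\mathbb Z/2$-graded, and $\Hom^n$ denotes maps of parity $n$.

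\section{The two mixed complexes of a cyclic module}

Let $X$ be a cyclic module with faces $\partial_i$, degeneracies
$\sigma_i$ and cyclic operator $\tau$, as in \cite[6.1]{Loday}. On
$X_n$ put $t=(-1)^n\tau$ and $\sigma_{-1}=\tau\sigma_n$. With the usual
operators $b$ and $b'$ one has
\begin{equation}\label{Identities}
 \sigma_{-1}\sigma_i=\sigma_{i+1}\sigma_{-1}\quad(i\geq-1),\qquad
 b\sigma_{-1}+\sigma_{-1}b'=1-t.
\end{equation}
Let $\bar X$ be the quotient of $X$ by the images of the $\sigma_i$
with $i\geq0$. Then $\sigma_{-1}$ induces an operator $d$ of degree $1$
on $\bar X$ with $d^2=0$. The Karoubi operator
\[ \kappa:=1-bd-db=(1-bd)(1-db) \]
commutes with $b$ and $d$. We will use the following theorem of Dwyer
and Kan \cite[Corollary 6.6]{DK}; see \cite{Getzler} for another proof.

\begin{thm}[Dwyer--Kan]\label{DK}
 The functor $X\mapsto(\bar X,b,d)$ is an equivalence from cyclic
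 modules to non-negatively graded modules with square-zero operators
 $b$ and $d$, of degrees $-1$ and $1$, which satisfy
 \begin{equation}\label{Relation}
  (1-bd)^{n+1}(1-db)^n=1\quad\text{in degree }n.
 \end{equation}
\end{thm}

The cyclic dual $X^\vee$ is the cocyclic module with the same spaces
$X_n$. Its cofaces on $X_n$ are $\sigma_{-1},\ldots,\sigma_n$, its
codegeneracies are $\partial_0,\ldots,\partial_{n-1}$, and its cyclic
operator is $\tau^{-1}$. Its mixed complex is a \emph{mixed cochain
complex}: the differential has degree $1$ and Connes' operator has
degree $-1$.

\begin{lem}\label{TwoComplexes}
 The normalized mixed complexes of $X$ and $X^\vee$ are $(\bar X,b,B)$
 and $(\bar X,d,B^\vee)$ where, on $\bar X_n$ and for a suitable choice
 of the overall sign of $B^\vee$,
 \[ B=\sum_{j=0}^n\kappa^jd\quad\text{ and }\quad
    B^\vee=\sum_{j=0}^{n-1}\kappa^jb. \]
\end{lem}

\begin{proof}
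 By \eqref{Identities} we have
 $\kappa d[x]=d(1-bd)[x]=[\sigma_{-1}tx]$. The first formula follows,
 since $B[x]=\sum_j[\sigma_{-1}t^jx]$.

 The normalized $n$-cochains of $X^\vee$ form the space
 $\bigcap_{i<n}\ker\partial_i$. It projects isomorphically onto
 $\bar X_n$, and the projection takes the alternating sum of the cofaces
 to $d$. Let $N=\sum_{j=0}^{n-1}t^j$ on $X_{n-1}$. Connes' operator
 sends a normalized cochain $x$ to
 \[ N\partial_{n-1}\tau^{-1}x=N\tau^{-1}\partial_nx=-Nbx. \]
 All faces vanish on $bx$, hence on every $y=t^jbx$. For such $y$,
 \eqref{Identities} gives $\kappa[y]=[ty]$. The second formula follows.
\end{proof}

Let $\C{M}$ be the abelian category of mixed complexes $(L,b,B)$, whose
morphisms are the maps of degree $0$ commuting with $b$ and $B$. The
next statement is the harmonic decomposition of Cuntz and Quillen
\cite{CQ}, read as a decomposition of categories.

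\begin{prop}\label{Harmonic}
 The category of cyclic modules is the product of $\C{M}$ and a
 semisimple category, whose objects are acyclic for both $b$ and $d$. If
 $(L,b,B)$ is the component of $X$ in $\C{M}$, then the mixed complexes
 of $X$ and $X^\vee$ are naturally quasi-isomorphic to $(L,b,B)$ and
 $(L,B,b)$ respectively.
\end{prop}

\begin{proof}
 Composing \eqref{Relation} with $d$ and with $b$ gives
 $\kappa^{n+1}d=d$ and $\kappa^nb=b$ on $\bar X_n$. Therefore
 $(\kappa^{n(n+1)}-1)(1-\kappa)=0$ on $\bar X_n$ for $n\geq1$, while
 $\kappa=1$ on $\bar X_0$. In characteristic zero, $1$ is only a double
 root of this polynomial. So there is a natural splitting
 \[ \bar X=L\oplus L^\perp,\qquad L=\ker(1-\kappa)^2, \]
 with $1-\kappa$ invertible on $L^\perp$. There are no nonzero morphisms
 between objects of the two kinds.

 On $bL$ and $dL$ the operator $\kappa$ is unipotent and, in each
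 degree, of finite order. Hence it is the identity there, that is,
 $bdb=dbd=0$ on $L$. Then $B=(n+1)d$ and $B^\vee=nb$ on $L_n$, and
 \eqref{Relation} reduces to
 \[ (n+1)bd+n\,db=0, \]
 which says $bB+Bb=0$. Conversely, given a mixed complex, put
 $d=B/(n+1)$ in degree $n$. The displayed equation holds, and it implies
 $bdb=dbd=0$, then \eqref{Relation} and $(1-\kappa)^2=0$. So the objects
 of the first kind form the category $\C{M}$. Multiplication by $n!$ in
 degree $n$ is an isomorphism $(L,d,B^\vee)\to(L,B,b)$.

 On $L^\perp$ the operator $bd+db$ is invertible. Hence both
 differentials are acyclic, $d$ is injective on $V_n:=bL^\perp_{n+1}$,
 and
 \[ L^\perp_n=V_n\oplus dV_{n-1},\qquad b(dv)=(1-\kappa)v
    \quad (v\in V_{n-1}). \]
 Here \eqref{Relation} says exactly that $\kappa^{n+1}=1$ on each $V_n$.
 So an object of the second kind is the same as a sequence of modules
 $V_n$ over the semisimple rings
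 $k[\kappa]/(1+\kappa+\cdots+\kappa^n)$.
\end{proof}

We call $L$ the \emph{harmonic part} of $X$, and regard $\C{M}$ as a
subcategory of cyclic modules. Write $L^\oplus=\bigoplus_nL_n$ and
$L^\Pi=\prod_nL_n$, both with the differential $b+B$. Periodic homology
is defined with products and periodic cohomology with sums, so
\[ HP_*(X)=H(L^\Pi)\quad\text{ and }\quad HP^*(X^\vee)=H(L^\oplus). \]

\begin{defn}
 We let $\gamma_X\colon HP^*(X^\vee)\to HP_*(X)$ be the map induced by
 the inclusion $L^\oplus\subseteq L^\Pi$.
\end{defn}

If $L$ is $b$-acyclic then $L^\Pi$ is acyclic, as one sees by removing
the lowest component of a cycle repeatedly. If $L$ is $B$-acyclic then
$L^\oplus$ is acyclic, by removing the highest component. The other
completion need not be acyclic in either case; see \cite{CV} for a
study of this phenomenon.

\section{Gluing}

Let $X,Y\in\C{M}$. For $(i,j)\in\mathbb Z^2$ let $K^{i,j}$ be the space
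of linear maps $X\to Y$ of degree $j-i$. The graded commutators
\[ [b,\ \cdot\ ]\colon K^{i,j}\to K^{i+1,j}\quad\text{ and }\quad
   [B,\ \cdot\ ]\colon K^{i,j}\to K^{i,j+1} \]
make $K$ a double complex. Let $W=W(X,Y)$ be its product total complex,
with differential $D$. We consider the subcomplexes
\[ U:\ j\geq0,\qquad U^\vee:\ i\geq0,\qquad
   Q=U\cap U^\vee:\ i,j\geq0. \]

An element of $U^n$ is a sequence of maps of degrees
$-n,-n+2,\ldots$, that is, a map of $(b,B)$-complexes which commutes
with the periodicity operator. This is the complex of Jones and Kassel
\cite{JK}. Exchanging $b$ and $B$ gives $U^\vee$. Thus
\[ H^n(U)=HC^n(X,Y)\quad\text{ and }\quad
   H^n(U^\vee)=HC^n(X^\vee,Y^\vee). \]
The first group is invariant under $b$-quasi-isomorphisms in each
variable, and the second under $B$-quasi-isomorphisms. Finally
$W^n=\Hom^n(X^\oplus,Y^\Pi)$ and $D=[b+B,\ \cdot\ ]$. Since $k$ is a
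field,
\[ H^n(W)=\Hom^n\big(HP^*(X^\vee),HP_*(Y)\big). \]

An element of $U^n$ lowers degrees by at most $n$, so it maps $X^\Pi$
to $Y^\Pi$. An element of $(U^\vee)^n$ raises degrees by at most $n$,
so it maps $X^\oplus$ to $Y^\oplus$. Hence classes $\alpha\in H^n(U)$
and $\beta\in H^n(U^\vee)$ induce maps
\[ \alpha_*\colon HP_*(X)\to HP_*(Y)\quad\text{ and }\quad
   \beta_*\colon HP^*(X^\vee)\to HP^*(Y^\vee). \]
We write $c^\vee$ for the comparison map of the dual theory.

\begin{thm}\label{Gluing}
 For arbitrary cyclic modules $X$ and $Y$ there is a natural exact
 sequence, beginning with $\Hom_\Lambda(X,Y)$ at $n=0$,
 \begin{multline*}
  \Ext^n_\Lambda(X,Y)\xra{(c,c^\vee)}HC^n(X,Y)\oplus HC^n(X^\vee,Y^\vee)\\
  \xra{\ \rho\ }\Hom^n\big(HP^*(X^\vee),HP_*(Y)\big)
  \to\Ext^{n+1}_\Lambda(X,Y)\to\cdots
 \end{multline*}
 where $\rho(\alpha,\beta)=\alpha_*\gamma_X-\gamma_Y\beta_*$.
\end{thm}

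\begin{proof}
 By Proposition~\ref{Harmonic}, the non-harmonic parts contribute only a
 summand of $\Hom_\Lambda(X,Y)$, on which $c$ and $c^\vee$ vanish. So we
 may assume $X,Y\in\C{M}$ and compute $\Ext$ in $\C{M}$.

 Consider the exact sequence of complexes
 \begin{equation}\label{MV}
  0\to Q\to U\oplus U^\vee\to U+U^\vee\to0,
 \end{equation}
 where the second map is the difference. If $i+j\geq-1$ then $i\geq0$ or
 $j\geq0$. So $U+U^\vee$ equals $W$ in degrees $\geq-1$, and has the same
 cohomology in degrees $\geq0$. The long exact sequence of \eqref{MV} is
 therefore the asserted one, with $H^n(Q)$ in place of $\Ext^n_\Lambda$.

 It remains to identify $H^*(Q)$. The functor $X\mapsto Q(X,Y)$ is exact,
 so its cohomology is a contravariant $\delta$-functor. Clearly
 $H^0(Q)=\Hom_{\C{M}}(X,Y)$. We show that this $\delta$-functor is
 effaceable in positive degrees. Let $E$ be the exterior algebra on $b$
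 and $B$, and let $E'=E/(b)$. Every $X\in\C{M}$ is a quotient of
 $P\oplus P'$ where
 \[ P=E\otimes\bigoplus_{n\geq1}X_n\quad\text{ and }\quad
    P'=E'\otimes X_0. \]
 Both are objects of $\C{M}$, and both are $B$-acyclic. For either of
 them as first variable, $U^\vee$ and $W$ are thus acyclic, and
 \eqref{MV} gives $H^n(Q)=H^n(U)$ for $n\geq1$. Now $HC^*(P,Y)=0$ since
 $P$ is $b$-acyclic. Since $P'$ is a free differential graded
 $E'$-module generated in degree $0$, we also have
 \[ HC^n(P',Y)=\Hom\big(X_0,H_{-n}(Y,b)\big)=0\quad\text{for }n\geq1. \]
 Hence $H^*(Q(\ \cdot\ ,Y))$ is the universal $\delta$-functor
 $\Ext^*_{\C{M}}(\ \cdot\ ,Y)$. The inclusions of $Q$ in $U$ and $U^\vee$
 induce morphisms of $\delta$-functors which agree with $c$ and $c^\vee$
 in degree $0$. By universality they agree in all degrees.
\end{proof}

For example, let $X=k^\natural$. For $n\geq0$ the map from
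$HC^n(X,Y)=HC^-_{-n}(Y)$ to $HP_n(Y)$ is bijective. These two terms
cancel, and the sequence leaves the cyclic cohomology of $Y^\vee$. This
accounts for the discrepancy observed in \cite{Kaygun}.

The maps $c$ and $c^\vee$ are multiplicative. Together they see the
Yoneda product up to an ideal of square zero.

\begin{prop}\label{SquareZero}
 The Yoneda product of two classes of positive degree in the kernel of
 $(c,c^\vee)$ is zero.
\end{prop}

\begin{proof}
 Composition of maps is a chain map $Q(Y,Z)\otimes Q(X,Y)\to Q(X,Z)$.
 Composition with a fixed cocycle commutes, up to sign, with connecting
 maps in $X$. By universality it induces the Yoneda product up to sign.

 Let $f\in Q(X,Y)$ and $h\in Q(Y,Z)$ represent the two classes. Write
 $f=Dg=Dg'$ with $g\in U$ and $g'\in U^\vee$. Up to sign, the class of
 $hf$ is the image of the cocycle $h(g-g')\in W(X,Z)$ under the
 connecting map of \eqref{MV}. As $h$ is a coboundary in $U$, the map
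 $h\colon Y^\Pi\to Z^\Pi$ is null-homotopic. So $h(g-g')$ is a
 coboundary in $W$.
\end{proof}

\section{Classification of cyclic modules}

\begin{defn}
 A cyclic module is \emph{negligible} if both of its mixed complexes are
 acyclic. Cyclic modules $X$ and $Y$ are \emph{stably isomorphic} if
 $X\oplus P\cong Y\oplus P'$ for some negligible $P$ and $P'$.
\end{defn}

Modules with zero harmonic part are negligible, and so are free
$E$-modules generated in positive degrees. Theorem~\ref{Gluing} gives
$\Ext^1_\Lambda(X,Y)=0$ if either variable is negligible. So negligible
modules are both projective and injective.

\begin{defn}
 A \emph{triple} $(L,L',\gamma)$ consists of a mixed complex $L$, a mixed
 cochain complex $L'$ and an even linear map
 $\gamma\colon HP^*(L')\to HP_*(L)$. A morphism of triples is a pair
 $(\alpha,\beta)$ of Jones--Kassel classes of degree $0$ which commutes
 with the maps $\gamma$.
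\end{defn}

\begin{thm}\label{Classification}
 The functor which sends a cyclic module $X$ to the triple formed by its
 two mixed complexes and $\gamma_X$ is full and essentially surjective.
 Two cyclic modules have isomorphic triples if and only if they are
 stably isomorphic.
\end{thm}

\begin{proof}
 Fullness is the exactness of Theorem~\ref{Gluing} at $n=0$.

 Stably isomorphic modules clearly have isomorphic triples. Conversely,
 lift an isomorphism of triples to a morphism $f\colon X\to Y$. It is a
 quasi-isomorphism for both mixed complexes. Let $L$ be the harmonic
 part of $Y$, and put
 \[ P=L^\perp\oplus\Big(E\otimes\bigoplus_{n\geq1}L_n\Big). \]
 This module is negligible, and the cokernel of the natural map
 $P\to Y$ is $L_0/bL_1$. Since $f$ is surjective on Hochschild homology
 in degree $0$, the map $X\oplus P\to Y$ is surjective. Its kernel $P'$
 is negligible, hence injective. So $X\oplus P\cong Y\oplus P'$.

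 Finally, let $(L,L',\gamma)$ be a triple. We view $L'$ as an object of
 $\C{M}$ whose differential is $B$. Let $Z$ and $Z'$ be the mixed
 complexes with one basis vector $e_n$ in each degree $n\geq0$, and with
 the following nonzero operations for $i\geq0$:
 \begin{align*}
  Z:&\quad Be_{2i}=e_{2i+1}=be_{2i+2},\\
  Z':&\quad be_{2i+1}=e_{2i},\qquad Be_{2i+1}=e_{2i+2}.
 \end{align*}
 Then $Z$ is $B$-acyclic and $Z\to k$ is a $b$-quasi-isomorphism.
 Likewise $Z'$ is $b$-acyclic and $k\to Z'$ is a $B$-quasi-isomorphism.
 Replacing $L$ by $L\otimes Z$ and $L'$ by $L'\otimes Z'$, we may assume
 that $L$ is $B$-acyclic and $L'$ is $b$-acyclic.

 Represent $\gamma$ by a cocycle $w\in W^0(L',L)$, and write $w=g-g'$
 with $g\in U^0$ and $g'\in(U^\vee)^0$. Then $f:=Dg=Dg'$ is a cocycle in
 $Q^1$. It has two components $f_-$ and $f_+$, of degrees $-1$ and $1$.
 Since $Df=0$, the formulas
 \[ b(x,x')=(bx+f_-x',bx'),\qquad B(x,x')=(Bx+f_+x',Bx') \]
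 make $X=L\oplus L'$ a mixed complex. The inclusion $L\to X$ is a
 $b$-quasi-isomorphism, and the projection $X\to L'$ is a
 $B$-quasi-isomorphism. The maps
 \[ x'\mapsto(-g'x',x')\quad\text{ and }\quad x'\mapsto(-gx',x') \]
 are chain maps $L'^\oplus\to X^\oplus$ and $L'^\Pi\to X^\Pi$
 respectively. The first is a section of the projection. The second is
 zero on homology, because $L'^\Pi$ is acyclic. Their difference on
 $L'^\oplus$ is $x'\mapsto(wx',0)$. Therefore $\gamma_X=\gamma$.
\end{proof}

In finite dimensions the negligible summands can be cancelled.

\begin{lem}\label{Cancellation}
 Let $X,Y\in\C{M}$ be stably isomorphic, with
 $\dim X_n=\dim Y_n<\infty$ for all $n$. Then $X\cong Y$.
\end{lem}

\begin{proof}
 Choose a graded subspace $V\subseteq X$ which $bB$ maps isomorphically
 onto $bBX$. The map $E\otimes V\to X$ is injective, since it is
 injective on the socle. As $E$ is a Frobenius algebra, free $E$-modules
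 are injective. So $X=X'\oplus F$ with $F$ free and $bBX'=0$. Similarly
 $Y=Y'\oplus G$.

 A negligible object of $\C{M}$ is projective and generated in positive
 degrees, so it is a summand of a free $E$-module. Hence there are
 morphisms $f\colon X'\to Y'$ and $g\colon Y'\to X'$ such that $gf-1$ and
 $fg-1$ factor through free modules. A map from $X'$ or $Y'$ to a free
 module lands in the kernel of $bB$, which is the radical. The radical
 of $E$ is nilpotent, so $gf-1$ and $fg-1$ are nilpotent. Thus
 $X'\cong Y'$. Now $F$ and $G$ are free with the same Hilbert series, so
 $F\cong G$.
\end{proof}

\section{Comparison theorem}

Connes introduced $\Ext_\Lambda$ in \cite{Connes} and proved that it
gives cyclic cohomology when $Y=k^\natural$. Nistor \cite{Nistor} used
it as the target of a bivariant Chern--Connes character. The parallel
theory for mixed complexes is developed in \cite{JK,Kassel}. Kaygun and
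Khalkhali \cite{KK} defined Hopf versions of both theories, with
comparison maps, and \cite{Kaygun} compares the resulting pairings.
Dwyer and Kan \cite{DK3} considered the homotopy theories defined by
$b$, by $d$, and by both. Our tools are classical as well: besides
Theorem~\ref{DK} and the harmonic decomposition, the complex $Q$ is the
Koszul complex of an exterior algebra, as in \cite{BGG}, and
\eqref{MV} reflects the cover of the projective line by two affine
lines. What we add is their combination in Theorems~\ref{Gluing}
and~\ref{Classification}, and the consequences below.

Let $H$ be a Hopf algebra with invertible antipode, $A$ a unital
$H$-module algebra and $M$ a stable anti-Yetter--Drinfeld module. The
Hopf-cyclic module \cite{HKRS,Kaygun} is
\[ C_n(A,M)=k\otimes_H(A^{\otimes n+1}\otimes M). \]
We need only that $\sigma_{-1},\ldots,\sigma_n$ insert $1_A$ in the
$n+2$ possible places. The module $C(k,M)$ is constant with value
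$M_H:=k\otimes_HM$. For $H=M=k$ we have $C(A,M)=A^\natural$.

An \emph{invariant state} on $A$ is an $H$-linear map
$\phi\colon A\to k$ with $\phi(1)=1$. If $H$ is semisimple, in
particular if $H=k$, every nonzero $A$ has one.

\begin{lem}\label{State}
 If $A$ has an invariant state, then the unit map $C(k,M)\to C(A,M)$ is a
 quasi-isomorphism for the dual mixed complexes.
\end{lem}

\begin{proof}
 The differential of $C(A,M)^\vee$ is
 $\delta=\sum_{i=0}^{n+1}(-1)^i\sigma_{i-1}$. The map
 \[ h(a_0\otimes\cdots\otimes a_n\otimes m)
    =\phi(a_0)\,a_1\otimes\cdots\otimes a_n\otimes m \qquad(n\geq1) \]
 is $H$-linear, so it descends to $C(A,M)$. One has
 $h\delta+\delta h=1$ in positive degrees, and
 $h\delta(a\otimes m)=(a-\phi(a)1)\otimes m$ in degree $0$.
\end{proof}

So the dual mixed complex of $C(A,M)$ is $M_H$ placed in degree $0$. By
naturality, $\gamma$ is the map $\eta_A\colon M_H\to HP_0(C(A,M))$
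induced by the unit. For $H=M=k$ it sends $1$ to the Chern character
${\rm ch}(1_A)$. Substituting this in Theorem~\ref{Gluing} gives the
following. Recall that $HC^n(k)$ is $k$ for even $n\geq0$ and zero
otherwise.

\begin{thm}\label{Unital}
 Let $X=C(A,M)$ and $Y=C(A',M')$, where $A$ and $A'$ have invariant
 states. For $n\geq0$ there is an exact sequence
 \begin{multline*}
  \Ext^n_\Lambda(X,Y)\to HC^n(X,Y)\oplus\big(HC^n(k)\otimes\Hom(M_H,M'_H)\big)\\
  \xra{\ \rho\ }\Hom\big(M_H,HP_n(Y)\big)\to\Ext^{n+1}_\Lambda(X,Y)\to\cdots
 \end{multline*}
 with $\rho(\alpha,\beta)=\alpha_*\eta_A-\eta_{A'}\beta$. In particular,
 for nonzero unital algebras, a class $\alpha\in HC^n(A,A')$ lifts to
 $\Ext^n_\Lambda(A^\natural,A'^\natural)$ if and only if
 $\alpha_*{\rm ch}(1_A)\in k\cdot{\rm ch}(1_{A'})$.\qed
\end{thm}

\begin{rem}
 The Morita equivalence between $k\times k$ and $k\times M_2(k)$
 identifies both periodic groups with $k^2$, in which the units have
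 classes $(1,1)$ and $(1,2)$. So its bivariant class does not lift to
 Connes' theory, even after applying powers of the periodicity operator.
\end{rem}

Now let $A$ be any $H$-module algebra, with or without unit, and let
$A^+$ be its unitization. The \emph{reduced} Hopf-cyclic module is
\[ \tilde C(A,M):=\ker\big(C(A^+,M)\to C(k,M)\big). \]
For $H=M=k$ we write $\tilde C(A)$. This is the module by which the
cyclic theories of non-unital algebras are defined. For unital $A$ its
mixed complex is quasi-isomorphic to that of $A^\natural$ \cite{Loday}.

\begin{thm}\label{Comparison}
 For a cyclic module $X$ the following are equivalent.
 \begin{enumerate}
 \item The mixed complex of $X^\vee$ is acyclic.
 \item For every cyclic module $Y$, the map
  $c\colon\Ext^n_\Lambda(X,Y)\to HC^n(X,Y)$ is bijective for $n\geq1$ and
  surjective for $n=0$.
 \end{enumerate}
 They hold for $X=\tilde C(A,M)$, for every $H$, $A$ and $M$. In
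 particular, for all algebras $A$ and $A'$,
 \[ \Ext^n_\Lambda\big(\tilde C(A),\tilde C(A')\big)\cong HC^n(A,A')
    \qquad(n\geq1), \]
 and Yoneda products correspond to composition products.
\end{thm}

\begin{proof}
 Under (1), both $HC^*(X^\vee,Y^\vee)$ and $HP^*(X^\vee)$ vanish, so
 Theorem~\ref{Gluing} gives (2).

 Assume (2). By Theorem~\ref{Classification} there is a $Y$ whose mixed
 complex is acyclic, and whose dual mixed complex is that of $X$ shifted
 up by one degree. Then $HC^*(X,Y)=0$ and $HP_*(Y)=0$, so
 Theorem~\ref{Gluing} and (2) give
 \[ HC^0(X^\vee,X^\vee)\cong HC^1(X^\vee,Y^\vee)
    \cong\Ext^1_\Lambda(X,Y)=0. \]
 Thus the identity class of the dual mixed complex vanishes, which
 gives (1).

 Finally $C(A^+,M)=C(k,M)\oplus\tilde C(A,M)$, and the augmentation is an
 invariant state on $A^+$. So Lemma~\ref{State} gives (1) for
 $\tilde C(A,M)$.
\end{proof}

\begin{cor}
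 In degrees $n\geq1$, the groups
 $\Ext^n_\Lambda(\tilde C(A),\tilde C(A'))$ are invariant under derived
 Morita equivalence of unital algebras in each variable. An extension of
 algebras whose ideal is homologically unital yields long exact
 sequences of these groups in each variable.
\end{cor}

\begin{proof}
 A derived Morita equivalence induces an isomorphism in the derived
 category of mixed complexes \cite{Keller}. An extension with a
 homologically unital ideal induces an exact triangle there
 \cite{Wodzicki}. Apply Theorem~\ref{Comparison}.
\end{proof}

We can also say how much of an algebra its cyclic module remembers.

\begin{cor}\label{Finite}
 Let $A$ and $A'$ be nonzero unital algebras. Then $A^\natural$ and
 $A'^\natural$ are stably isomorphic if and only if some invertible class
 in $HC^0(A,A')$ sends ${\rm ch}(1_A)$ to ${\rm ch}(1_{A'})$. If $A$ and
 $A'$ are finite dimensional, then $A^\natural\cong A'^\natural$ if and
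 only if, in addition, $\dim A=\dim A'$.
\end{cor}

\begin{proof}
 By Lemma~\ref{State}, an isomorphism of triples is an invertible class
 $\alpha$ and a nonzero scalar $\beta$ with
 $\alpha_*{\rm ch}(1_A)=\beta\,{\rm ch}(1_{A'})$. We may rescale so that
 $\beta=1$. The first assertion now follows from
 Theorem~\ref{Classification}.

 Equality of dimensions is necessary for an isomorphism, since
 $A^\natural_0=A$. For the converse let $X=A^\natural$. Then
 $d\bar X_n=(A/k)^{\otimes n+1}$, and $\kappa$ acts on it by the signed
 cyclic permutation. In the proof of Proposition~\ref{Harmonic}, $V_n$ is
 isomorphic to the complement of the invariants in this representation.
 So the non-harmonic part of $X$ depends only on $\dim A$, and hence so
 do the dimensions of the harmonic part. Apply Lemma~\ref{Cancellation}.
\end{proof}

For instance, the algebras
\[ k\times M_2(k)\quad\text{ and }\quad
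   \begin{pmatrix}k&k^3\\0&k\end{pmatrix} \]
both have dimension $5$. Each has Hochschild homology $k^2$,
concentrated in degree $0$ \cite[1.2]{Loday}, and in each the class of
$1$ is nonzero. So their cyclic modules are isomorphic, although only
the first algebra is semisimple.

The hypothesis on the characteristic cannot be dropped.

\begin{prop}\label{CharP}
 Let $k$ have characteristic $p>0$. For every nonzero algebra $A$ and
 every $m\geq1$ one has
 $\Ext^{2m}_\Lambda(\tilde C(A),\tilde C(A))\neq0$. If $A$ is the
 endomorphism algebra of a vector space of countably infinite dimension,
 then $HC^*(A,A)=0$, so $c$ is not injective in any positive even degree.
\end{prop}

\begin{proof}
 Regard the object $[n]$ of $\Lambda$ as a circle with $n+1$ vertices.
 As in \cite{Kaledin}, its cellular cochains form an exact sequence of
 cyclic modules
 \[ 0\to k^\natural\to K^0\to K^1\to k^\natural\to0. \]
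 Tensoring degreewise with $X=\tilde C(A)$ gives a class
 $s\in\Ext^2_\Lambda(X,X)$. Evaluation at $[p-1]$ is an exact functor to
 modules over $G=\mathbb Z/p$. It takes the displayed sequence to
 $0\to k\to kG\to kG\to k\to0$, whose class $u\in H^2(G,k)$ is not
 nilpotent. So it takes $s^m$ to $u^m\otimes{\rm id}$. A basis of $A$,
 together with the unit of $A^+$, exhibits $X_{p-1}$ as a permutation
 module. For a basis vector $a\in A$, the tensor $a^{\otimes p}$ spans a
 trivial direct summand. Hence $s^m\neq0$.

 For the last assertion, the finitely generated projective $A$-modules
 form the category of vector spaces of at most countable dimension. On
 it, the functor $F(V)=V^{\oplus\mathbb N}$ satisfies
 ${\rm id}\oplus F\cong F$. Hochschild homology is Morita invariant and
 additive in functors, so $HH_*(A)=0$. Therefore $HC^*(A,A)=0$.
\end{proof}

\end{document}
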